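\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf BOTTOM SCHUR FUNCTIONS AND PIERI'S RULE}
\vskip 10pt
{\small December 2026\\ MR Subject Classifications: 05E05, 05E10}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bottom Schur function $\hat{s}_\lambda$ consists of those terms in
the power sum expansion of $s_\lambda$ that have the fewest factors.
Clifford and Stanley proved that the $\hat{s}_\lambda$ for which the
length of $\lambda$ equals its rank form a basis for the span of all
bottom Schur functions. We prove this in a few lines. Linear
independence is read off from the Jacobi--Trudi identity, and spanning
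comes from applying Pieri's rule to the last row of $\lambda$.

The same method also proves the conjecture of Clifford and Stanley on
2-bottom Schur functions.
\end{abstract}

\section{Introduction}

For a partition $\lambda$, write $\ell(\lambda)$ for the number of
rows of its diagram and $\rank(\lambda)$ for the side of the largest
square that fits inside the diagram. Expand the Schur function
$s_\lambda$ as a polynomial in the power sums $p_1,p_2,\ldots$, giving
each $p_i$ degree $1$. The lowest degree that occurs is
$\rank(\lambda)$, and the terms of that degree make up the
\emph{bottom Schur function} $\hat{s}_\lambda$.

Stanley \cite{St02} introduced these functions, for skew shapes as
well, and expressed them as signed sums over interval sets. Clifford
and Stanley \cite[Theorem 4.3]{CS04} then proved that the
$\hat{s}_\nu$ with $\ell(\nu)=\rank(\nu)$ are a basis for the span of
all the $\hat{s}_\lambda$. Their proof of independence rests on
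Stanley's formula and an ordering of snake sequences. For spanning
they attach a skew shape to $\lambda$, show that it contains a large
square, and apply two forms of the Littlewood--Richardson rule, one of
them through jeu de taquin. We know of no other proof in the
literature.

Two observations replace all of this. If $\ell(\nu)=\rank(\nu)$, then
$\hat{s}_\nu$ is the image of $s_\nu$ under a fixed automorphism, and
independence follows. If $\mu$ has rank $k$ and $r\ge 1$, then
$h_rs_\mu$ has no terms of degree $k$. Pieri's rule for this product
is therefore a linear relation among bottom Schur functions, and these
relations give spanning.

Both observations have antecedents. The first restates a special case
of the determinantal formula in \cite[Section 3]{CS04}; the
automorphism also appears in Chennupati's solution
\cite[Proposition 4]{Ch26} of a different problem from \cite{CS04}.
The second is close to known results on generators for the ideal
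spanned by the Schur functions whose shapes contain a given rectangle.
Ideals of this kind were studied by Pragacz \cite{Pr88} for degeneracy
loci, and by Reiner, Woo and Yong \cite[Section 4]{RWY11} in the
cohomology of a Grassmannian. The paper \cite{RWY11} also argues by
induction with a Pieri rule, and St.~Dizier and Yong \cite{SY22}
proved its minimality conjecture. Our contribution is to notice that
such an induction, read in the lowest degree, proves the basis
theorem. No result of these papers is assumed below.

Sections \ref{sec:def} and \ref{sec:jt} contain the preliminaries, and
the basis theorem is proved in Section \ref{sec:basis}. The remaining
sections are applications. Section \ref{sec:dim} records the dimension
of the span, and Section \ref{sec:two} proves
\cite[Conjecture 6.1]{CS04}.

\section{Definitions}\label{sec:def}

Every fact about symmetric functions that we quote is in
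\cite[Ch.~7]{St99}. Let $\Lambda$ be the algebra of symmetric
functions over $\Q$. The Schur functions are a basis of $\Lambda$. The
complete symmetric functions $h_1,h_2,\ldots$ are algebraically
independent generators of $\Lambda$, and so are the normalized power
sums $\tilde{p}_r=p_r/r$. Hence there is an algebra automorphism
$$\theta\colon\Lambda\to\Lambda,\qquad \theta(h_r)=\tilde{p}_r
  \quad(r\ge1).$$

The word \emph{degree} will always refer to the grading with
$\deg\tilde{p}_r=1$, and $[f]_d$ denotes the part of $f$ of degree
$d$. The usual power sum expansion of $h_r$ has the form
\begin{equation}\label{eq:h}
 h_r=\tilde{p}_r+(\text{terms of degree at least $2$ in }
 \tilde{p}_1,\ldots,\tilde{p}_{r-1})\qquad(r\ge1).
\end{equation}
As in \cite{CS04}, put
$$\hat{s}_\lambda=[s_\lambda]_{\rank(\lambda)}.$$
For instance, the shape $22$ has rank $2$ and
$s_{22}=\tilde{p}_2^2-\tilde{p}_3\tilde{p}_1+\frac1{12}\tilde{p}_1^4$,
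so $\hat{s}_{22}=\tilde{p}_2^2-\tilde{p}_3\tilde{p}_1$.

We order the partitions of $n$ lexicographically: $\nu>\lambda$ means
that the first nonzero difference $\nu_i-\lambda_i$ is positive.

\section{Lowest terms of the Jacobi--Trudi determinant}\label{sec:jt}

With $h_0=1$ and $h_r=0$ for $r<0$, the Jacobi--Trudi identity
\cite[Theorem 7.16.1]{St99} states that
\begin{equation}\label{eq:jt}
 s_\lambda=\det(h_{\lambda_i-i+j})_{i,j=1}^{\ell}
 \qquad\text{for any }\ell\ge\ell(\lambda).
\end{equation}

\begin{lemma}\label{l:low}
Let $\lambda$ have rank $k$. Then $s_\lambda$ has no terms of degree
less than $k$. If also $\ell(\lambda)=k$, then
$\hat{s}_\lambda=\theta(s_\lambda)$.
\end{lemma}

For example, applying $\theta$ to $s_{22}=h_2^2-h_3h_1$ gives the
value of $\hat{s}_{22}$ found above.

\begin{proof}
Take $\ell=\ell(\lambda)$ in \eqref{eq:jt}. Since $\lambda_i\ge i$ for
$i\le k$, all subscripts in the first $k$ rows are positive. So each
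term of the determinant has a factor $h_{r_1}\cdots h_{r_k}$ with
every $r_i\ge1$. By \eqref{eq:h}, this factor is
$\theta(h_{r_1}\cdots h_{r_k})$, which has degree $k$, plus terms of
higher degree. This proves the first claim. If $\ell=k$ there are no
other factors apart from the sign, which proves the second.
\end{proof}

It is well known that $\hat{s}_\lambda\ne0$, so that
$\hat{s}_\lambda$ really is the lowest part of $s_\lambda$. We do not
use this, but include the reason for completeness. Let $\lambda$ have
rank $k\ge1$ and length $\ell$, and put $m=\lambda_1+\ell-1$. The only
entry of \eqref{eq:jt} that involves $\tilde{p}_m$ is the top right
one, $h_m$. Hence the coefficient of $\tilde{p}_m$ in $s_\lambda$ is
the cofactor $\pm s_{(\lambda_2-1,\ldots,\lambda_\ell-1)}$. This shape
has rank $k-1$, so by induction on $k$, starting from
$s_\emptyset=1$, the function $s_\lambda$ has a term of degree $k$.

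\section{A basis for the span of the bottom Schur functions}
\label{sec:basis}

A \emph{horizontal strip} is a set of squares with no two in the same
column. Pieri's rule \cite[Theorem 7.15.7]{St99} states that
\begin{equation}\label{eq:pieri}
 h_rs_\mu=\sum_\nu s_\nu,
\end{equation}
summed over the partitions $\nu$ obtained by adding a horizontal strip
of $r$ squares to $\mu$.

\begin{theorem}[Clifford, Stanley]\label{th:main}
For all $n$ and $k$, the functions $\hat{s}_\nu$ with $\nu\vdash n$
and $\ell(\nu)=\rank(\nu)=k$ form a basis of
$\mathrm{span}_{\Q}\{\hat{s}_\lambda:\lambda\vdash n,\
\rank(\lambda)=k\}$.
\end{theorem}

For example, when $n=6$ and $k=2$ the basis consists of
$\hat{s}_{42}=\tilde{p}_4\tilde{p}_2-\tilde{p}_5\tilde{p}_1$ and
$\hat{s}_{33}=\tilde{p}_3^2-\tilde{p}_4\tilde{p}_2$. To expand
$\hat{s}_{321}$, split off the last row. The product
$h_1s_{32}=s_{321}+s_{33}+s_{42}$ has no terms of degree $2$, so
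$$\hat{s}_{321}=-\hat{s}_{33}-\hat{s}_{42}
 =\tilde{p}_5\tilde{p}_1-\tilde{p}_3^2.$$

\begin{proof}
By Lemma \ref{l:low}, the proposed basis elements are the images of
distinct Schur functions under the automorphism $\theta$. They are
therefore linearly independent.

To see that they span, let $\lambda\vdash n$ have rank $k$ and length
$\ell>k$. Apply \eqref{eq:pieri} with
$\mu=(\lambda_1,\ldots,\lambda_{\ell-1})$ and $r=\lambda_\ell$. A
horizontal strip added to $\mu$ lies in the first $\ell$ rows. If it
lies entirely in row $\ell$, then $\nu=\lambda$. Otherwise it
lengthens an earlier row, and $\nu>\lambda$.

Now take the part of degree $k$ on each side, using Lemma
\ref{l:low}. The left side gives $0$, because $\mu$ still has rank $k$
and $h_r$ has no constant term. On the right, every $\nu$ contains
$\mu$ and so has rank at least $k$, and those of larger rank give $0$.
Thus
$$\hat{s}_\lambda=-\sum_\nu\hat{s}_\nu,$$
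where each $\nu$ in the sum is a partition of $n$ of rank $k$ with
$\nu>\lambda$. By downward induction in lexicographic order,
$\hat{s}_\lambda$ is a linear combination of the proposed basis
elements.
\end{proof}

\section{Dimension of the span}\label{sec:dim}

The count in \cite[Section 5]{CS04} now follows as it does there.

\begin{corollary}
The dimension of $\mathrm{span}_{\Q}\{\hat{s}_\lambda:\lambda\vdash n\}$
is the number of partitions of $n$ in which any two parts differ by at
least $2$.
\end{corollary}

\begin{proof}
Bottom Schur functions of different ranks have different degrees, so
the union over $k$ of the bases in Theorem \ref{th:main} is a basis.
The map $\nu\mapsto(\nu_i+k+1-2i)_{i=1}^k$ is a bijection from the
partitions of $n$ of length and rank $k$ to the partitions of $n$ into
$k$ parts differing by at least $2$.
\end{proof}

\section{A basis for the 2-bottom Schur functions}\label{sec:two}

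If $\lambda$ has rank $k$, its \emph{2-bottom Schur function} is
$\hat{s}^2_\lambda=[s_\lambda]_k+[s_\lambda]_{k+1}$. Clifford and
Stanley conjectured the next theorem after checking the dimension for
$n\le14$; we have not found an earlier proof. Here we split off two
rows instead of one. We also use the standard involution $\omega$ of
$\Lambda$, which sends $s_\lambda$ to the Schur function of the
conjugate shape, and sends $p_\nu$ to $(-1)^{n-\ell(\nu)}p_\nu$ for
$\nu\vdash n$.

\begin{theorem}
Let $n\ge1$ and
$N=\{\nu\vdash n:\ell(\nu)\le\rank(\nu)+1\}$. The functions
$\hat{s}^2_\nu$ with $\nu\in N$ form a basis of
$\mathrm{span}_{\Q}\{\hat{s}^2_\lambda:\lambda\vdash n\}$.
\end{theorem}

For example, $N=\{6,51,42,33,321,222\}$ when $n=6$.

\begin{proof}
We begin with independence. Suppose that
$\sum_{\nu\in N}c_\nu\hat{s}^2_\nu=0$ is a nontrivial relation. Let
$f_i$ be the sum of $c_\nu s_\nu$ over the $\nu\in N$ of rank $i$, and
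let $k$ be least with $f_k\ne0$. In degrees $k$ and $k+1$ the relation
reads
$$[f_k]_k=0,\qquad [f_k]_{k+1}+[f_{k+1}]_{k+1}=0.$$
By Theorem \ref{th:main}, $[f_{k+1}]_{k+1}=[g]_{k+1}$ for some linear
combination $g$ of Schur functions of length and rank $k+1$. With
Lemma \ref{l:low}, this shows that $f_k+g$ has no terms of degree at
most $k+1$. But $f_k+g\ne0$, since $f_k$ and $g$ involve different
Schur functions, and by \eqref{eq:jt} it is a combination of products
of at most $k+1$ of the $h_r$. By \eqref{eq:h}, its lowest part is
obtained by applying $\theta$ to the terms with the fewest factors,
and so has degree at most $k+1$. This is a contradiction.

It remains to show that the span has dimension at most $|N|$. For
$k\ge0$, let $J_k$ be the span of the $s_\lambda$ with
$\lambda\vdash n$ and $\rank(\lambda)\ge k$. Among these $\lambda$,
let $a_k$ have length $k$ and let $b_k$ have length $k+1$, so that
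$\sum_k b_k=|N|$. Fix $k$ and put $\pi(f)=[f]_k+[f]_{k+1}$.

Suppose that $s_\lambda\in J_k$ and $\ell=\ell(\lambda)\ge k+2$. Then
$\mu=(\lambda_1,\ldots,\lambda_{\ell-2})$ has rank at least $k$, so
$\pi(h_{\lambda_\ell}h_{\lambda_{\ell-1}}s_\mu)=0$ by Lemma
\ref{l:low}. Expand this product by adding to $\mu$ a horizontal strip
of size $\lambda_{\ell-1}$ and then one of size $\lambda_\ell$. If the
first strip lengthens a row of $\mu$, the final shape is greater than
$\lambda$. Otherwise the first strip produces
$(\lambda_1,\ldots,\lambda_{\ell-1})$, and we are in the situation of
the proof of Theorem \ref{th:main}. So the product is $s_\lambda$ plus
a sum of Schur functions $s_\nu\in J_k$ with $\nu>\lambda$. By
downward induction, $\pi(J_k)$ is spanned by the $\pi(s_\nu)$ with
$s_\nu\in J_k$ and $\ell(\nu)\le k+1$. Hence
$$\dim\pi(J_k)\le a_k+b_k.$$

Conjugation preserves rank, so $\omega J_k=J_k$. For $f\in J_k$ we
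have $\pi(\omega f)=\pm([f]_k-[f]_{k+1})$, and therefore
$\pi(J_k)=[J_k]_k\oplus[J_k]_{k+1}$. The first summand has dimension
$a_k$ by Lemma \ref{l:low} and Theorem \ref{th:main}, so
$\dim[J_k]_{k+1}\le b_k$. Finally, if $\lambda\vdash n$ has rank $k$,
then $k\ge1$ and $s_\lambda\in J_k\subseteq J_{k-1}$, which gives
$\hat{s}^2_\lambda\in[J_{k-1}]_k\oplus[J_k]_{k+1}$. Thus all the
$\hat{s}^2_\lambda$ lie in $\bigoplus_{k\ge0}[J_k]_{k+1}$, a space of
dimension at most $|N|$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ch26} P. Chennupati, Dyck paths in the nullspace: a proof of
the Clifford--Stanley--Alexandersson conjecture on the power-sum to
monomial transition matrix, preprint (2026), arXiv:2612.13767.

\bibitem{CS04} P. Clifford and R. P. Stanley, Bottom Schur functions,
\emph{Electron. J. Combin.} {\bf 11} (2004), \#R67;
arXiv:math/0311382.

\bibitem{Pr88} P. Pragacz, Enumerative geometry of degeneracy loci,
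\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 21} (1988), 413--454.

\bibitem{RWY11} V. Reiner, A. Woo and A. Yong, Presenting the
cohomology of a Schubert variety, \emph{Trans. Amer. Math. Soc.}
{\bf 363} (2011), 521--543; arXiv:0809.2981.

\bibitem{SY22} A. St.~Dizier and A. Yong, Presenting the cohomology of
a Schubert variety: proof of the minimality conjecture,
arXiv:2209.02011.

\bibitem{St99} R. P. Stanley, \emph{Enumerative Combinatorics},
Vol.~2, Cambridge University Press, 1999.

\bibitem{St02} R. P. Stanley, The rank and minimal border strip
decompositions of a skew partition, \emph{J. Combin. Theory Ser. A}
{\bf 100} (2002), 349--375.

\end{thebibliography}
\end{document}
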